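\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\R{\mathbb{R}}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\step[1]{\medskip\noindent{\it #1}}

\begin{document}
\title[Localized and expanding entire solutions]{A short proof of the dichotomy between localized and expanding entire solutions of reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamel and Ninomiya proved that, for a class of reaction-diffusion equations in $\R^N$, a positive bounded entire solution which is localized in the past either converges to a localized steady state or to zero, or spreads at the speed of a planar front with a transition of bounded width. We give a short proof of their theorem under the same hypotheses. We follow the largest radius reached so far by a suitable level set, and we control it with three planar profiles. One of them is stationary, and the other two are obtained by adding an affine function to the phase-plane trajectory of the front.
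\end{abstract}

\maketitle

\section{Introduction and the main result}\label{sec1}

This note deals with positive bounded classical solutions of
\be\label{eq}
u_t=\Delta u+f(u),\quad t\in\R,\ x\in\R^N,
\ee
where $N\ge1$ and $f\in C^1([0,+\infty))$ satisfies
\be\label{hypf}
f(0)=0,\qquad f'(0)<0.
\ee
We write $F(s)=\int_0^sf$, and $B(x,r)$ is the open ball of center $x$ and radius $r$.

\subsection{Localized solutions and steady states}

Following Hamel and Ninomiya~\cite{HN}, we say that $u$ is localized in the past if
\be\label{loc}
\lim_{|x|\to+\infty}\ \sup_{t\le0}u(t,x)=0.
\ee
Let $\mathcal E$ be the set of positive solutions $\phi\in C^2(\R^N)$ of $\Delta\phi+f(\phi)=0$ which tend to $0$ at infinity. For $\phi\in\mathcal E$, the strong maximum principle gives $f(\max\phi)>0$. We denote by $m_\phi$ the largest zero of $f$ below $\max\phi$. It is positive by~\eqref{hypf}.

\subsection{The main result}

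Our purpose is to give a simpler proof of \cite[Theorem~1.1]{HN}, which reads as follows.

\begin{theorem}\label{th1}
Let $f$ satisfy~\eqref{hypf} and
\be\label{hypF}
F<0\hbox{ in }(0,m_\phi]\quad\hbox{for every }\phi\in\mathcal E,
\ee
and let $u$ be a positive bounded solution of~\eqref{eq} satisfying~\eqref{loc}. Then $\mathcal E$ is not empty and
\be\label{past}
\lim_{t\to-\infty}\ \inf_{\phi\in\mathcal E}\|u(t,\cdot)-\phi\|_{L^\infty(\R^N)}=0.
\ee
As $t\to+\infty$, one of the following holds:
\begin{enumerate}
\item[(i)] $u(t,\cdot)$ converges uniformly to $0$;
\item[(ii)] $u(t,\cdot)$ converges uniformly to an element of $\mathcal E$;
\item[(iii)] there is a continuous function $\xi:\R\to\R$ such that $\xi(t)/t\to c$ and
\be\label{width}
\left\{\begin{aligned}
&\lim_{A\to+\infty}\ \limsup_{t\to+\infty}\ \max_{|x|\le\xi(t)-A}|u(t,x)-M|=0,\\
&\lim_{A\to+\infty}\ \limsup_{t\to+\infty}\ \max_{|x|\ge\xi(t)+A}u(t,x)=0.
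\end{aligned}\right.
\ee
\end{enumerate}
In case~{\rm(iii)}, $M$ and $c$ are positive constants determined by $f$ alone, $f(M)=0$, $f'(M)\le0$, and $c$ is the only real number for which the problem
\be\label{front}
\varphi''+c\varphi'+f(\varphi)=0,\ \ \varphi'<0\ \hbox{ in }\R,\qquad\varphi(-\infty)=M,\ \ \varphi(+\infty)=0
\ee
has a solution $\varphi\in C^2(\R)$.
\end{theorem}

We use the maximum principle, interior parabolic estimates and Pohozaev's identity freely. The only other result we quote is the following special case of a theorem of Busca, Jendoubi and Pol\'a\v{c}ik \cite[Theorem~1.1]{BJP} (see also~\cite{FP}).

\begin{theorem}\label{thBJP}
Let $f$ satisfy~\eqref{hypf}, and let $u$ be a solution of~\eqref{eq} such that $0\le u(t,x)\le Ce^{-\nu|x|}$ in $\R\times\R^N$ for some $C,\nu>0$. Then $u(t,\cdot)$ converges uniformly as $t\to+\infty$, either to $0$ or to an element of $\mathcal E$.
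\end{theorem}

It is applied once, at the same point as in~\cite{HN}, to a solution already known to be localized for all times. It plays no role in~\eqref{past}, in the dichotomy between localization and spreading, or in~(iii).

\subsection{Comments about the proof and earlier work}

The proof in~\cite{HN} starts from Pol\'a\v{c}ik's theorem~\cite{P} on the radial symmetry of $u$. It constructs steady states in large balls by minimization, deduces two invasion lemmas, bounds the oscillations of a level set in two further lemmas, and reaches~\eqref{width} by limiting arguments. The front and its speed are handled by approximating $f$ from both sides by functions with nondegenerate zeros, and by applying the theory of stacked fronts of Fife and McLeod~\cite{FM}. These steps are replaced here by three observations.

First, let $\rho(t)$ be the largest radius at which $u$ has reached, up to time $t$, a level $\theta$ slightly above $m_\phi$. This function is nondecreasing, so there are no oscillations to control. A single comparison with a planar steady state bounds $u$ ahead of $\rho(t)$, and this gives both the dichotomy and the second line of~\eqref{width}. Secondly, symmetry is not needed. It is enough to know that $u(t,y)\le u(t,x)$ when $|y|-|x|$ is large, which follows from one reflection. Thirdly, if the front solves $\varphi'=-P(\varphi)$, then replacing $P(s)$ by $P(s)+\delta(s-m_\phi)$ gives a supersolution for $\delta>0$ and a subsolution for $\delta<0$, with speeds close to $c$. This works whether or not $f'(M)$ vanishes, and it also yields the uniqueness of $c$.

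Several ingredients are borrowed. From~\cite{HN} we keep the energy argument as $t\to-\infty$, the idea of turning~\eqref{hypF} into a stationary barrier, and the comparison with $\zeta'=f(\zeta)$ in large balls. The reflection is that of Jones~\cite{J}; for entire solutions it is the easy first step of the moving plane method of~\cite{P}. Nolen and Ryzhik~\cite{NR} and Zlato\v{s}~\cite{Z} bound the width of one-dimensional fronts by combining an exponential barrier ahead of a level set with a delayed lower bound behind it, and a running maximum of the position appears in~\cite{Z}. Barriers built from planar profiles go back to Aronson and Weinberger~\cite{AW}, and trial functions in the phase plane to Hadeler and Rothe~\cite{HaR}. We construct the front by the known device of solving a first-order equation backward, see~\cite{DT}. Finally, two related results are not used here. Hamel and Rossi \cite[Proposition~1.3]{HR} derive the spreading speed of compactly supported data from the existence of a front, and Du and Matano~\cite{DM} describe spreading solutions precisely under nondegeneracy conditions which include $f'(M)<0$.

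\medskip
\noindent{\bf Outline of the paper.} The front and the two moving profiles are constructed in Section~\ref{sec2}. Theorem~\ref{th1} is proved in Section~\ref{sec3}.

\section{Preliminary facts on planar fronts}\label{sec2}

In this section, $0<\eta<m<M<+\infty$ and $f\in C^1([0,M])$ satisfies
\be\label{shape}
\left\{\begin{aligned}
&f(0)=f(M)=0,\quad f<0\hbox{ in }(0,\eta],\quad f>0\hbox{ in }(m,M),\\
&F<0\hbox{ in }(0,m],\quad F(M)>0.
\end{aligned}\right.
\ee
If $(c,\varphi)$ solves~\eqref{front}, then $\varphi'(\pm\infty)=0$ by standard estimates. Hence $\varphi'=-P(\varphi)$, where $P\in C([0,M])\cap C^1((0,M))$ satisfies
\be\label{eqP}
P>0\ \hbox{ and }\ P'+\frac fP=c\ \hbox{ in }(0,M),\qquad P(0)=P(M)=0.
\ee
Multiplying by $P$ and integrating gives $c\int_0^MP=F(M)$, so that $c>0$.

\begin{lemma}\label{lem1}
Problem~\eqref{front} has a solution $(c,\varphi)$.
\end{lemma}

\begin{proof}
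For $\gamma\ge0$, consider the problem
$$y'=\gamma\sqrt{2y^+}-f(s)\ \hbox{ in }[0,M],\qquad y(M)=0,$$
where $y^+=\max(y,0)$. The right-hand side is continuous and sublinear in $y$, so a solution $y_\gamma$ exists. It is unique, because the square of the difference of two solutions is nondecreasing and vanishes at $M$. By uniqueness and Ascoli's theorem, $y_\gamma$ depends continuously on $\gamma$. Moreover,
$$y_\gamma(s)=y_\gamma(0)+\gamma\int_0^s\sqrt{2y_\gamma^+}-F(s)\quad\hbox{for }s\in[0,M].$$
Thus $y_0(0)=F(M)>0$. If $y_\gamma(0)\ge0$, this identity gives $y_\gamma\ge-F>0$ in $(0,m]$ and then, at $s=M$, $F(M)\ge\gamma\int_0^m\sqrt{-2F}$. Therefore $y_\gamma(0)<0$ for large $\gamma$, and there is $c>0$ with $y_c(0)=0$.

We have just seen that $y_c>0$ in $(0,m]$. In $(m,M)$, one has $y_c'=-f<0$ wherever $y_c\le0$; since $y_c(M)=0$, there is no such point. Let then $\varphi$ be the maximal solution in $(0,M)$ of $\varphi'=-\sqrt{2y_c(\varphi)}$, $\varphi(0)=m$. It solves $\varphi''+c\varphi'+f(\varphi)=0$, and $(\varphi,\varphi')$ tends to the equilibria $(M,0)$ and $(0,0)$ at the ends of its interval of existence. By the Cauchy-Lipschitz theorem, this interval is $\R$.
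\end{proof}

The next lemma provides all the moving barriers we need.

\begin{lemma}\label{lem2}
Let $(c,\varphi)$ be any solution of~\eqref{front}.
\begin{enumerate}
\item[(a)] For each $\gamma>c$, there is a decreasing function $\Phi$, continuous in $[0,+\infty)$ and $C^2$ in $(0,+\infty)$, such that
$$\Phi''+\gamma\Phi'+f(\Phi)\le0,\qquad\Phi(0)=M,\qquad0<\Phi(+\infty)<m.$$
\item[(b)] For each $\gamma<c$ and $\lambda\in(m,M)$, there is a decreasing function $\Phi$, continuous in $(-\infty,0]$ and $C^2$ in $(-\infty,0)$, such that $\Phi'(-\infty)=\Phi''(-\infty)=0$ and
$$\Phi''+\gamma\Phi'+f(\Phi)\ge0,\qquad\Phi(0)=0,\qquad\lambda<\Phi(-\infty)<M.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be as in~\eqref{eqP} and $p=\min_{[\eta,m]}P>0$. For $0<|\delta|\le p/(2m)$, set
$$Q(s)=P(s)+\delta\,(s-m),$$
so that $Q\ge p/2$ in $[\eta,m]$. Let $I$ be the component of $\{s\in(0,M):Q(s)>0\}$ which contains $m$, and let $\Phi$ be a maximal solution in $I$ of $\Phi'=-Q(\Phi)$. Then $\Phi''=(QQ')(\Phi)$, and~\eqref{eqP} gives
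\be\label{tilt}
\Phi''+\gamma\Phi'+f(\Phi)=Q(\Phi)\,\big(c-\gamma+\delta\,h(\Phi)\big),\qquad h(s):=1-\frac{(s-m)f(s)}{P(s)Q(s)}.
\ee
Outside $[\eta,m]$, one has $(s-m)f(s)\ge0$. Hence $h\le K:=1+2mp^{-2}\max|f|$ in $I$, and $K$ does not depend on $\delta$.

For~(a), take $0<\delta\le(\gamma-c)/K$. Then~\eqref{tilt} is nonpositive. Since $Q>0$ in $[m,M]$ and $Q(0)<0$, one has $I=(\sigma,M)$ with $0<\sigma<m$.

For~(b), take $(\gamma-c)/K\le\delta<0$, with $|\delta|$ so small that $Q>0$ in $[m,\lambda]$. Then~\eqref{tilt} is nonnegative. Since $Q>0$ in $[0,\lambda]$ and $Q(M)<0$, one has $I=(0,\sigma)$ with $\lambda<\sigma<M$.

In both cases, $\sigma$ is a zero of $Q$ near which $Q$ is $C^1$. So $\Phi$ approaches $\sigma$ only at infinity, where $\Phi'$ and $\Phi''$ tend to $0$. At the other end of $I$, $Q$ is positive, so $\Phi$ reaches that end at a finite point, which we shift to $0$.
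\end{proof}

\section{Proof of Theorem~\ref{th1}}\label{sec3}

Let $f$ and $u$ be as in Theorem~\ref{th1}. Fix $\eta,\nu,R>0$ such that
$$f'\le-\nu^2\hbox{ in }[0,\eta],\qquad u(t,x)\le\eta\hbox{ for }t\le0\hbox{ and }|x|\ge R.$$
Whenever $F<0$ in $(0,b]$, we define $\psi_b$ in $[0,+\infty)$ by
$$\psi_b'=-\sqrt{-2F(\psi_b)},\qquad\psi_b(0)=b.$$
Since $F(s)=O(s^2)$ as $s\to0$, this function stays positive. It decreases to $0$ and solves $\psi_b''+f(\psi_b)=0$. Also $\psi_\eta(r)\le\eta e^{-\nu r}$, because $-2F(s)\ge\nu^2s^2$ in $[0,\eta]$. Throughout, $e$ denotes a unit vector when it is not the base of an exponential.

\subsection{The behavior as $t\to-\infty$}\label{sec31}

We begin with the two consequences of~\eqref{loc} that will be used.

\begin{lemma}\label{lem3}
One has
\begin{align}
&u(t,x)\le\psi_\eta(|x|-R)&&\hbox{for }t\le0\hbox{ and }|x|\ge R,\label{decay}\\
&u(t,y)\le u(t,x)&&\hbox{for }t\in\R\hbox{ and }|y|\ge|x|+2R.\label{mono}
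\end{align}
\end{lemma}

\begin{proof}
Let $H=\{z\in\R^N:z\cdot e>a\}$ with $a\ge R$. Let $v$ be a bounded nonnegative solution of the equation in $(-\infty,0]\times\overline H$, with $u\le v$ on $(-\infty,0]\times\partial H$. Wherever $w=u-v$ is positive, one has $0\le v<u\le\eta$, hence $w_t\le\Delta w-\nu^2w$. The maximum principle gives $w(t,\cdot)\le\eta e^{-\nu^2(t-s)}$ in $H$ for $s<t\le0$. Letting $s\to-\infty$, we get $u\le v$ in $(-\infty,0]\times\overline H$.

The choice $a=R$, $e=x/|x|$ and $v=\psi_\eta(z\cdot e-R)$ proves~\eqref{decay}. For~\eqref{mono}, let $\partial H$ be the bisecting hyperplane of $x$ and $y$, that is,
$$e=\frac{y-x}{|y-x|},\qquad a=\frac{|y|^2-|x|^2}{2|y-x|}\ge\frac{|y|-|x|}2\ge R,$$
and let $v$ be the reflection of $u$ across $\partial H$. Then $u\le v$ in $H$ for $t\le0$, and so for all $t$ by the maximum principle. At the point $y\in H$, this is~\eqref{mono}.
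\end{proof}

By~\eqref{decay} and parabolic estimates, $u$, $u_t$, $\nabla u$ and $D^2u$ are bounded by $Ce^{-\nu|x|}$ for $t\le0$. The energy
$$E(t)=\int_{\R^N}\Big(\frac{|\nabla u(t,x)|^2}2-F(u(t,x))\Big)dx$$
is therefore bounded for $t\le0$, and $E'=-\int_{\R^N}u_t^2\,dx$. It follows that $u_t\in L^2((-\infty,0)\times\R^N)$. Consequently, every sequence $t_n\to-\infty$ has a subsequence along which $u(t_n+\cdot,\cdot)$ converges in $C^{1,2}_{loc}$ to a steady state $\phi\ge0$. By the exponential bounds, $u(t_n,\cdot)\to\phi$ uniformly, and $\phi$ and its derivatives up to order two decay exponentially. If $\phi\equiv0$, then $u(t_n,\cdot)\le\eta$ for large $n$, hence $u(0,\cdot)\le\eta e^{\nu^2t_n}\to0$, which is false. Thus $\phi\in\mathcal E$ by the strong maximum principle. This proves that $\mathcal E\neq\emptyset$ and that~\eqref{past} holds.

Fix one such limit $\phi$. Set $m=m_\phi$, and let $M$ be the first zero of $f$ above $\max\phi$, with $M=+\infty$ if there is none. Then $\eta<m<\max\phi<M$, $f>0$ in $(m,M)$, and $F<0$ in $(0,m]$ by~\eqref{hypF}. Since $u(t_n,\cdot)<M$ for large $n$, the maximum principle gives
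\be\label{uM}
u\le M\ \hbox{ in }\R\times\R^N.
\ee
Next, $F$ takes a nonnegative value in $(0,\max\phi]$. This follows from $\phi'^2/2+F(\phi)\equiv0$ if $N=1$, and from Pohozaev's identity $2N\int F(\phi)=(N-2)\int|\nabla\phi|^2$ if $N\ge2$. So, if $M$ is finite, then $F(M)>0$ and~\eqref{shape} holds. In that case $f'(M)\le0$, and $M$ is the smallest zero of $f$ at which $F$ is positive, hence it depends only on $f$.

\subsection{The behavior as $t\to+\infty$}\label{sec32}

Fix $\theta\in(m,M)$ such that $F<0$ in $(0,\theta]$, and write $\psi=\psi_\theta$. Note that $\psi_\eta\le\psi$, and that $\psi$ eventually coincides with a shift of $\psi_\eta$. For $t\ge0$, define
$$\rho(t)=\max\Big(\{R\}\cup\big\{|x|:u(s,x)\ge\theta\hbox{ for some }s\in[0,t]\big\}\Big).$$
The maximum exists. Indeed $u_t\le\Delta u+Cu$, so comparison with the heat equation shows that $u(s,x)\to0$ as $|x|\to+\infty$, uniformly in $s\in[0,t]$. The function $\rho$ is nondecreasing.

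\step{Step 1: the bound ahead of $\rho$, and the dichotomy.} We claim that
\be\label{ahead}
u(t,x)\le\psi(|x|-\rho(t))\quad\hbox{for }t\ge0\hbox{ and }|x|\ge\rho(t).
\ee
Fix $t$ and $e$, and compare $u$ with the steady state $\psi(x\cdot e-\rho(t))$ in the half-space $\{x\cdot e\ge\rho(t)\}$, during the time interval $[0,t]$. On the boundary, $u\le\theta=\psi(0)$ by the definition of $\rho(t)$. At time $0$, the two functions are ordered by~\eqref{decay}, since $\psi_\eta\le\psi$ and $\rho(t)\ge R$. The maximum principle, with $e=x/|x|$, gives~\eqref{ahead}.

If $\rho$ is bounded, then~\eqref{decay} and~\eqref{ahead} yield $u\le Ce^{-\nu|x|}$ in $\R\times\R^N$, and (i) or~(ii) holds by Theorem~\ref{thBJP}. From now on we assume that $\rho(t)\to+\infty$, and we prove~(iii).

\step{Step 2: $u$ comes close to $M$ in large balls.} We show that, for each $\lambda\in(\theta,M)$, there are $T,L>0$ such that
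\be\label{ball}
\hbox{if $\rho(s)>L$, then }\min_{|x|\le\rho(s)-L}u(\tau,x)\ge\lambda\ \hbox{ for some }\tau\in[0,s+T].
\ee
Let $\zeta'=f(\zeta)$, $\zeta(0)=\theta$. Since $f>0$ in $[\theta,M)$, there is $T>0$ with $\zeta(T)>\lambda$. There is then $L_0>0$ such that, for all $(t,x)$,
$$u(t,\cdot)\ge\theta\hbox{ in }B(x,L_0)\ \Longrightarrow\ u(t+T,x)\ge\lambda.$$
Otherwise, a sequence of translates of $u$ would converge to a bounded solution $v$ with $v(0,\cdot)\ge\theta$ in $\R^N$ and $v(T,0)\le\lambda<\zeta(T)$, against the maximum principle. Set $L=L_0+2R$. If $\rho(s)>L$, then $u(t,y)\ge\theta$ for some $t\in[0,s]$ and some $y$ with $|y|=\rho(s)$. By~\eqref{mono}, $u(t,\cdot)\ge\theta$ in $B(0,\rho(s)-2R)$, and~\eqref{ball} holds with $\tau=t+T$.

In particular $M\le\sup u<+\infty$, so Section~\ref{sec2} applies. Let $(c,\varphi)$ be any solution of~\eqref{front}. There is one by Lemma~\ref{lem1}, and $c>0$.

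\step{Step 3: the upper bound on $\rho$.} We show that, for each $\gamma>c$, there is $C$ such that
\be\label{upper}
\rho(t)\le\rho(s)+\gamma(t-s)+C\quad\hbox{for all }t\ge s\ge0.
\ee
Take $\Phi$ from Lemma~\ref{lem2}(a), and $L>0$ such that $\psi(L)\le\Phi(+\infty)$ and $\Phi(L)<\theta$. For $t\ge s$, the function
$$\Phi\big(x\cdot e-\rho(s)-L-\gamma(t-s)\big)$$
is a supersolution in the moving half-space where its argument is positive. On the boundary it equals $M\ge u$. At time $s$ it is at least $\psi(L)$, hence above $u$ by~\eqref{ahead}. So it stays above $u$. Since $e$ is arbitrary, $u(t,x)<\theta$ for $t\ge s$ and $|x|\ge\rho(s)+\gamma(t-s)+2L$. This gives~\eqref{upper} with $C=2L$.

\step{Step 4: the lower bound on $u$.} We show that, for each $\gamma\in(0,c)$ and $\lambda\in(\theta,M)$, there are $s_0,T,C>0$ such that
\be\label{lower}
u(t,x)\ge\lambda\quad\hbox{for }s\ge s_0,\ \ t\ge s+T,\ \ |x|\le\rho(s)+\gamma(t-s)-C.
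\ee
Fix $\gamma'\in(\gamma,c)$ and $r>0$ with $\gamma+(N-1)/r\le\gamma'$. Take $\Phi$ from Lemma~\ref{lem2}(b) for $\gamma'$ and $\lambda$, and put $\sigma=\Phi(-\infty)\in(\lambda,M)$. Fix $d\in C^2(\R^N)$ with $0\le d(x)\le|x|$ everywhere and $d(x)=|x|$ for $|x|\ge r$. For $a>r$, define
$$v(t,x)=\Phi\big(d(x)-a-\gamma t\big)\quad\hbox{for }t\ge0\hbox{ and }|x|\le a+\gamma t.$$
Then
$$v_t-\Delta v-f(v)=-|\nabla d|^2\,\Phi''-(\gamma+\Delta d)\,\Phi'-f(\Phi).$$
For $|x|\ge r$, this is at most $-\Phi''-\gamma'\Phi'-f(\Phi)\le0$. For $|x|\le r$, the argument of $\Phi$ is at most $r-a$, so the expression tends uniformly to $-f(\sigma)<0$ as $a\to+\infty$. Thus $v$ is a subsolution for all large $a$.

Let now $T$ and $L$ be given by Step~2 for the level $\sigma$. For all large $s$, we may take $a=\rho(s)-L$, and there is $\tau\le s+T$ such that $u(\tau,x)\ge\sigma\ge v(0,x)$ for $|x|\le a$. As $v$ vanishes for $|x|=a+\gamma t$, the maximum principle gives
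$$u(t,x)\ge v(t-\tau,x)\ge\Phi\big(|x|-a-\gamma(t-\tau)\big)$$
for $t\ge\tau$ and $|x|\le a+\gamma(t-\tau)$. If $\ell>0$ is defined by $\Phi(-\ell)=\lambda$, then~\eqref{lower} follows with $C=L+\gamma T+\ell$.

\step{Step 5: conclusion.} Since $\lambda>\theta$, property~\eqref{lower} with $s=s_0$ gives $\liminf_{t\to+\infty}\rho(t)/t\ge\gamma$ for every $\gamma<c$. Together with~\eqref{upper} for $s=0$, this shows that $\rho(t)/t\to c$. The function $\rho$ does not depend on the chosen solution $(c,\varphi)$ of~\eqref{front}. Hence $c$ is unique, and it is determined by $f$.

Let $\lambda\in(\theta,M)$, and apply~\eqref{lower} with $\gamma=c/2$ and $s=t-T$. By~\eqref{upper}, $\rho(t)-\rho(t-T)$ is bounded. Recalling~\eqref{uM}, we find $A_\lambda>0$ such that
$$\lambda\le u(t,x)\le M\quad\hbox{for all large $t$ and }|x|\le\rho(t)-A_\lambda.$$
This is the first line of~\eqref{width} with $\rho$ in place of $\xi$, and the second line follows from~\eqref{ahead}.

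Finally, let $\xi$ be equal to $\rho$ at the nonnegative integers, affine between them, and constant in $(-\infty,0]$. Then $\xi$ is continuous, and $\xi-\rho$ is bounded in $[0,+\infty)$ by~\eqref{upper} and the monotonicity of $\rho$. So $\xi$ satisfies~\eqref{width} and $\xi(t)/t\to c$. This proves Theorem~\ref{th1}.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AW} D.~G. Aronson, H.~F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, {\it Adv. Math.} {\bf 30} (1978), 33--76.

\bibitem{BJP} J. Busca, M.~A. Jendoubi, P. Pol\'a\v{c}ik, Convergence to equilibrium for semilinear parabolic problems in $\R^N$, {\it Comm. Partial Differential Equations} {\bf 27} (2002), 1793--1814.

\bibitem{DT} P. Dr\'abek, P. Tak\'a\v{c}, New patterns of travelling waves in the generalized Fisher-Kolmogorov equation, arXiv:1502.04808.

\bibitem{DM} Y. Du, H. Matano, Radial terrace solutions and propagation profile of multistable reaction-diffusion equations over $\R^N$, arXiv:1711.00952.

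\bibitem{FM} P.~C. Fife, J.~B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, {\it Arch. Ration. Mech. Anal.} {\bf 65} (1977), 335--361.

\bibitem{FP} J. F\"oldes, P. Pol\'a\v{c}ik, Convergence to a steady state for asymptotically autonomous semilinear heat equations on $\R^N$, {\it J. Differential Equations} {\bf 251} (2011), 1903--1922.

\bibitem{HaR} K.~P. Hadeler, F. Rothe, Travelling fronts in nonlinear diffusion equations, {\it J. Math. Biol.} {\bf 2} (1975), 251--263.

\bibitem{HN} F. Hamel, H. Ninomiya, Localized and expanding entire solutions of reaction-diffusion equations, arXiv:2005.07420.

\bibitem{HR} F. Hamel, L. Rossi, Spreading speeds and spreading sets of reaction-diffusion equations, arXiv:2105.08344.

\bibitem{J} C.~K.~R.~T. Jones, Asymptotic behaviour of a reaction-diffusion equation in higher space dimensions, {\it Rocky Mountain J. Math.} {\bf 13} (1983), 355--364.

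\bibitem{NR} J. Nolen, L. Ryzhik, Traveling waves in a one-dimensional random medium, arXiv:0710.1858.

\bibitem{P} P. Pol\'a\v{c}ik, Symmetry properties of positive solutions of parabolic equations on $\R^N$: II. Entire solutions, {\it Comm. Partial Differential Equations} {\bf 31} (2006), 1615--1638.

\bibitem{Z} A. Zlato\v{s}, Existence and non-existence of transition fronts for bistable and ignition reactions, arXiv:1503.07599.

\end{thebibliography}

\end{document}
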